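\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maincopy}{Theorem \ref{thm:main}}
\newtheorem*{corcopy}{Corollary \ref{cor:exponent}}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fl}{\mathbb{F}_\ell}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sel}{\operatorname{Sel}^{(\lambda)}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Twists of superelliptic curves]{A short proof of Chang's theorem on twists of superelliptic curves}
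\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang proved that many twists of the curve $y^\ell=f(x)$, with $f$ irreducible of prime degree, have the same Selmer rank. We give a short proof whose only global input is the Chebotarev density theorem. It also removes the hypothesis that $\ell$ is a regular prime, and it improves the bounds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For the twists of a fixed curve of genus $>1$ over a number field, Silverman \cite{Sil93} bounded the number of rational points in terms of the Mordell--Weil rank of the Jacobian. That rank is in turn controlled by a Selmer group. So if many twists have the same Selmer rank, then many twists have a bounded number of rational points. The main theorem of Chang's paper \cite{Cha06} supplies such twists for superelliptic curves, and our purpose is to give a simpler proof of it.

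\begin{para}\label{setup}
Let $\ell$ and $p$ be distinct prime numbers, let $\zeta$ be a primitive $\ell$-th root of unity, and put $K:=\Q(\zeta)$. Fix a monic polynomial $f\in\Z[x]$ of degree $p$ which is irreducible over $K$, and write $\Delta_f$ for its discriminant. For a positive integer $D$, let $C_D$ be the smooth projective model of
\[
y^\ell=D^p f(x/D),
\]
and let $J_D$ be its Jacobian; we write $J$ for $J_1$. The automorphism $(x,y)\mapsto(x,\zeta y)$ makes $\zeta$ act on $J_D$ over $K$. The Selmer group of the isogeny $\lambda:=1-\zeta$ is written $\Sel(J_D,K)$.

An integer is \emph{supported by} a set of primes if all of its prime factors belong to that set. The set of $\ell$-th power-free integers in $[1,X]$ is written $\cP_\ell(X)$.
\end{para}

\begin{maincopy}
In the setting of \ref{setup}, fix a positive integer $D_0$. Put $N:=\dim_{\Fl}\Sel(J_{D_0},K)$, and suppose that $\ell\Delta_fD_0$ is divisible by exactly $M$ primes of $K$. There is a set $\cD$ of prime numbers, of natural (hence also Dirichlet) density
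\[
\delta\ \ge\ \frac{1}{p(\ell-1)\ell^{M+1}},
\]
such that $\dim_{\Fl}\Sel(J_{D_0D},K)=N$ for every positive integer $D$ supported by $\cD$. For each $\ep$ with $1-\delta<\ep<1$,
\[
\#\{D\in\cP_\ell(X):\dim_{\Fl}\Sel(J_D,K)=N\}\ \gg\ \frac{X}{(\log X)^{\ep}}.
\]
\end{maincopy}

This contains \cite[Theorem 4.10]{Cha06}. There $\ell$ is assumed to be regular, and the lower bound for the density is
\begin{equation}\label{eq:chang}
\frac{p-1}{\ell^{(N+M+1)p!}\,(\ell-1)\,p!},
\end{equation}
which is smaller than ours because $p(p-1)\le p!$. Our set $\cD$ is also explicit. For $y^2=x^3-2$ and $D_0=1$, it consists of the primes $q\equiv1\pmod{24}$ modulo which $2$ is not a cube. These have density $1/12$, whereas \eqref{eq:chang} is at most $1/(3\cdot2^{18})$. A few more lines give an exponent which depends only on $\ell$ and $p$.

\begin{corcopy}
The lower bound $X/(\log X)^\ep$ in Theorem \ref{thm:main} holds for every $\ep>1-\frac1{p(\ell-1)}$.
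\end{corcopy}

Chang, who credits Stoll \cite{Sto98} as his inspiration, twists by integers which are $\ell$-th powers at the bad places and whose prime factors leave $f$ irreducible. We keep this idea. He compares the Selmer groups by means of Schaefer's explicit descent \cite{Sch98}. He then chooses the twisting primes so that generators of the Selmer group become trivial there, and he reaches the bad places through the $\ell$-th power reciprocity law. The first of these choices accounts for the $N$ in \eqref{eq:chang}, and the second for the regularity of $\ell$.

We know of no other proof of the full statement, but there is a more direct method. For quadratic twists of elliptic curves over any number field, Mazur and Rubin \cite[Theorem 1.4, Lemma 2.10, \S4]{MR10} arrange that the two Selmer groups have the same local condition at every place. Their argument uses results of Kramer and Mazur on local norms, a ray class field, and a Tauberian theorem applied as in \cite{Ser76}. Yu \cite[\S2]{Yu16} carries the local comparison over to superelliptic curves with the help of Tate duality. In \cite{MR18}, the primes at which the local cohomology vanishes are called \emph{silent}. Alp\"oge, Bhargava, Ho and Shnidman \cite[Lemmas 2.2 and 2.4]{ABHS} use silent primes when $p=2$, deducing the vanishing from Tate duality and the Euler characteristic formula. For $\ell=2$ and twists by a single prime, see also \cite[\S6]{BPT}.

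We follow the plan of \cite{MR10}, and our division of the places into three kinds is the one in \cite{ABHS}. The simplification is in the three steps which make the plan work.
\begin{enumerate}
\item \emph{The primes dividing $D$.} At such a prime, Frobenius fixes no nonzero point of $J[\lambda]$, and one line of calculation with a cocycle shows that the local cohomology is zero (Proposition \ref{prop:silent}). We need no descent map, duality or norm theorem.
\item \emph{The choice of $\cD$.} Since $D$ is a rational integer, it is an $\ell$-th power at the bad places as soon as it is an $\ell$-th power modulo one integer $m$. This is compatible with the irreducibility of $f$ because the $\ell$-th power of a $p$-cycle is a $p$-cycle (Proposition \ref{prop:density}). This remark takes the place of the reciprocity law and of the ray class field.
\item \emph{The count.} Only a lower bound is asserted, so an elementary inequality (Lemma \ref{lem:count}) can replace the Tauberian argument on which both \cite{Cha06} and \cite{MR10} rely.
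\end{enumerate}
The calculation in (1) and the inequality in (3) are of standard types, and we claim no novelty for them in themselves. Beyond basic algebraic number theory, we quote three results, each of which is also used in \cite{Cha06}: the generators of $J[\lambda]$ (see \ref{torsion}), the local condition at a place of good reduction (see \ref{good}), and Chebotarev's theorem.

\subsection*{Notation}
The hypotheses of \ref{setup} are in force throughout. The letters $q$ and $r$ denote prime numbers, and $v$ denotes a place of $K$. We fix an embedding $\overline K\hookrightarrow\overline{K}_v$ for each $v$. A set of primes has (natural) \emph{density} $\delta$ if it has $(\delta+o(1))X/\log X$ elements up to $X$. All estimates are for $X\to\infty$, and the implied constants may depend on everything except $X$.

\section{The $\lambda$-Selmer Groups of the Twists}\label{sec:selmer}

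In this section we recall how the groups $\Sel(J_D,K)$ all lie in one cohomology group.

\begin{para}\label{torsion}
Put $T:=J[\lambda]$. Let $z_1,\dots,z_p$ be the roots of $f$, let $\infty$ be the unique point at infinity, and put $P_i:=[(z_i,0)-(\infty)]$. By \cite[Proposition 3.2]{Sch98}, $T$ is an $\Fl$-vector space spanned by $P_1,\dots,P_p$. The divisor of $y$ gives the relation
\begin{equation}\label{eq:sum}
P_1+\dots+P_p=0.
\end{equation}
\end{para}

\begin{para}\label{identify}
If $u^\ell=D'/D$, then $(x,y)\mapsto(u^\ell x,u^py)$ is an isomorphism $C_D\to C_{D'}$ over $K(u)$ which commutes with $\zeta$. The induced isomorphism $\psi_u:J_D\to J_{D'}$ sends $[(Dz_i,0)-(\infty)]$ to $[(D'z_i,0)-(\infty)]$. Its restriction to the $\lambda$-torsion is therefore independent of $u$ and commutes with $\Gal(\overline K/K)$. We use these maps to identify every $J_D[\lambda]$ with $T$. Each $\psi_u$ is then the identity on $T$.

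The \emph{local condition} of $J_D$ at $v$ is
\[
W_v(D):=\ker\big(H^1(K_v,T)\to H^1(K_v,J_D)\big),
\]
which is also the image of $J_D(K_v)$ under the coboundary map for $\lambda$. By definition,
\begin{equation}\label{eq:sel}
\Sel(J_D,K)=\{\xi\in H^1(K,T):\operatorname{res}_v(\xi)\in W_v(D)\text{ for every }v\}.
\end{equation}
\end{para}

\begin{para}\label{good}
At a finite place $v\nmid\ell\Delta_fD$, the curve $C_D$ and its Jacobian have good reduction. As usual, the local condition then consists of the unramified classes:
\begin{equation}\label{eq:good}
W_v(D)=H^1(K_v^{\ur}/K_v,T).
\end{equation}
Indeed, $\lambda$ extends to a finite \'etale endomorphism of the abelian scheme at $v$, so it is surjective on $J_D(K_v^{\ur})$ with kernel $T$. Now take cohomology and use $H^1(K_v^{\ur}/K_v,J_D(K_v^{\ur}))=0$ \cite[Proposition I.3.8]{Mil06}.
\end{para}

\section{Two Local Propositions}\label{sec:local}

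The right side of \eqref{eq:good} does not involve $D$. The following two propositions deal with the places to which \eqref{eq:good} does not apply.

\begin{proposition}\label{prop:power}
If $D'/D$ is an $\ell$-th power in $K_v$, then $W_v(D)=W_v(D')$.
\end{proposition}

\begin{proof}
Take $u\in K_v$ in \ref{identify}. Then $\psi_u:J_D\to J_{D'}$ is an isomorphism over $K_v$ which is the identity on $T$.
\end{proof}

\begin{proposition}\label{prop:silent}
If $q\equiv1\pmod\ell$ and $f$ is irreducible modulo $q$, then $H^1(K_v,T)=0$ for every $v\mid q$.
\end{proposition}

\begin{proof}
Here $K_v=\Q_q$. Let $I\subset\Gal(\overline\Q_q/\Q_q)$ be the inertia group, and let $\phi$ be a lift of Frobenius. As $f$ is irreducible modulo $q$, the group $I$ fixes the $z_i$ and $\phi$ permutes them cyclically. So $I$ acts trivially on $T$, and $1+\phi+\dots+\phi^{p-1}$ kills $T$ by \eqref{eq:sum}. A point of $T$ fixed by $\phi$ is thus killed by both $p$ and $\ell$, and is zero. Hence $\phi-1$ is bijective on the finite group $T$.

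Let $c$ be a continuous cocycle with values in $T$. After subtracting a coboundary, we may assume that $c(\phi)=0$. On $I$ the map $c$ is a homomorphism, and it kills the wild inertia group, which is pro-$q$. Modulo wild inertia we have $\phi\tau\phi^{-1}=\tau^q$ for $\tau\in I$, so
\[
\phi\,c(\tau)=c(\phi\tau\phi^{-1})=q\,c(\tau)=c(\tau).
\]
Therefore $c(\tau)=0$. Since $\phi$ and $I$ generate a dense subgroup, $c=0$.
\end{proof}

\section{The Twists With a Given Selmer Group}\label{sec:main}

In this section we choose the twisting primes, compare the Selmer groups, and count the twists.

\begin{para}\label{primes}
Fix a positive integer $D_0$, and put $m:=\ell^3|\Delta_f|D_0$. Let $M$ be the number of primes of $K$ dividing $m$. Define
\begin{align*}
\cQ&:=\{q\nmid m: q\equiv1\ (\mathrm{mod}\ \ell)\text{ and $f$ is irreducible modulo }q\},\\
\cD&:=\{q\in\cQ: q\text{ is an $\ell$-th power modulo }m\}.
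\end{align*}
Let $V$ be the quotient of $(\Z/m\Z)^*$ by its subgroup of $\ell$-th powers. The integer $m$ has at most $M$ prime factors, so $(\Z/m\Z)^*$ is a product of at most $M+1$ cyclic groups, and $\#V\le\ell^{M+1}$.
\end{para}

We use Chebotarev's theorem in the following form \cite[\S2.1]{Ser81}. If $E/\Q$ is a finite Galois extension and $\Sigma\subset\Gal(E/\Q)$ is stable under conjugation, then the unramified primes with Frobenius in $\Sigma$ have density $\#\Sigma/[E:\Q]$.

\begin{proposition}\label{prop:density}
The set $\cD$ has a density, which is at least $1/\big(p(\ell-1)\ell^{M+1}\big)$. The set $\cQ$ has a density, which is at least $1/\big(p(\ell-1)\big)$.
\end{proposition}

\begin{proof}
Let $E\supset K$ be the splitting field of $(x^m-1)f(x)$ over $\Q$, and put $G:=\Gal(E/K)$. The action on the $m$-th roots of unity gives a homomorphism $G\to V$. Its kernel $H$ has index at most $(\ell-1)\ell^{M+1}$ in $\Gal(E/\Q)$. A prime $q\nmid m$ lies in $\cD$ exactly when its Frobenius lies in $H$ and acts on the roots of $f$ as a $p$-cycle. By Chebotarev's theorem, it suffices to show that a proportion at least $1/p$ of the elements of $H$ act as $p$-cycles.

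The image of $G$ in the symmetric group $S_p$ is transitive, so by Cauchy's theorem some $\sigma\in G$ acts as a $p$-cycle. Then $\sigma^\ell$ also acts as a $p$-cycle, and $\sigma^\ell\in H$ because $V$ is killed by $\ell$. A $p$-cycle commutes only with its own powers in $S_p$, so its conjugacy class in the image of $H$ makes up $1/p$ of that image. This proves the first assertion. For the second, replace $H$ by $G$.
\end{proof}

\begin{theorem}\label{thm:equal}
Suppose that the positive integer $D$ is supported by $\cQ$ and is an $\ell$-th power modulo $m$. Then $\Sel(J_{D_0D},K)=\Sel(J_{D_0},K)$ inside $H^1(K,T)$.
\end{theorem}

\begin{proof}
By \eqref{eq:sel}, it is enough to check that $W_v(D_0D)=W_v(D_0)$ for every $v$.

Suppose that $v$ is archimedean or divides $m$. In the first case $D$ is an $\ell$-th power in $K_v$ because $D>0$. In the second case, let $r$ be the prime below $v$. Then $D$ is a unit at $r$ and $\ord_r(m)>2\ord_r(\ell)$, so by Hensel's lemma $D$ is an $\ell$-th power in $\Q_r\subset K_v$. In both cases Proposition \ref{prop:power} applies.

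If $v\mid D$, both groups are zero by Proposition \ref{prop:silent}.

At every other place, both groups are given by \eqref{eq:good}.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\mathcal S$ be a set of primes of density $\delta>0$, and let $\cN$ be the set of square-free positive integers supported by $\mathcal S$. If $\ep>1-\delta$, then $\cN$ has $\gg X/(\log X)^\ep$ elements up to $X$.
\end{lemma}

\begin{proof}
Put $Y:=X^{1/3}$ and $s:=\sum_{a\in\cN,\,a\le Y}1/a$. Consider the products $aq$ with $a\in\cN$, $q\in\mathcal S$ and $a\le Y<q\le X/a$. They lie in $\cN$, and they are distinct because $q$ is the largest prime factor of $aq$. Since $X/a\ge Y^2$, for large $X$ every such $a$ admits at least $\delta X/(2a\log X)$ primes $q$. So $\cN$ has $\gg sX/\log X$ elements up to $X$.

Every positive integer can be written as $abc^2$, where $a\in\cN$ and $b$ is square-free with no prime factor in $\mathcal S$. Hence
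\[
\log Y\le\sum_{n\le Y}\frac1n
\le s\prod_{r\le Y,\ r\notin\mathcal S}\Big(1+\frac1r\Big)\sum_{c\ge1}\frac1{c^2}
\le 2s\exp\Big(\sum_{r\le Y,\ r\notin\mathcal S}\frac1r\Big).
\]
By partial summation, the last sum is $(1-\delta+o(1))\log\log Y$. Thus $s\ge(\log X)^{\delta-o(1)}$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:main}
Let $D_0$, $M$ and $\cD$ be as in \ref{primes}, and put $N:=\dim_{\Fl}\Sel(J_{D_0},K)$. Then $\cD$ has density $\delta\ge1/\big(p(\ell-1)\ell^{M+1}\big)$, and $\dim_{\Fl}\Sel(J_{D_0D},K)=N$ for every positive integer $D$ supported by $\cD$. For each $\ep$ with $1-\delta<\ep<1$,
\begin{equation}\label{eq:count}
\#\{D\in\cP_\ell(X):\dim_{\Fl}\Sel(J_D,K)=N\}\ \gg\ \frac{X}{(\log X)^{\ep}}.
\end{equation}
\end{theorem}

\begin{proof}
The bound for $\delta$ is Proposition \ref{prop:density}. A product of primes in $\cD$ is an $\ell$-th power modulo $m$, so Theorem \ref{thm:equal} gives the second assertion.

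Write $D_0=D_1e^\ell$ with $D_1$ free of $\ell$-th powers, and let $a\le X/D_1$ be a square-free positive integer supported by $\cD$. Then $a$ is prime to $D_1$, so $D_1a\in\cP_\ell(X)$. By Proposition \ref{prop:power}, $J_{D_1a}$ has the same Selmer group as $J_{D_0a}$, and this group has dimension $N$. Lemma \ref{lem:count} now gives \eqref{eq:count}.
\end{proof}

\begin{corollary}\label{cor:exponent}
The estimate \eqref{eq:count} holds for every $\ep>1-\frac1{p(\ell-1)}$.
\end{corollary}

\begin{proof}
In each class of $V$ which contains a square-free positive integer supported by $\cQ$, choose one such integer as a representative. Let $\mathcal S$ be $\cQ$ with the finitely many prime factors of the representatives removed. Let $a$ be a square-free positive integer supported by $\mathcal S$, and let $b$ represent its class. Then Theorem \ref{thm:equal} applies to $ab^{\ell-1}$. With $D_1$ as above, the twist by $D_1ab^{\ell-1}$ therefore has Selmer rank $N$. This integer is $\ell$-th power-free, is $O(a)$, and determines $a$. It remains to apply Lemma \ref{lem:count} to $\mathcal S$, whose density is bounded below in Proposition \ref{prop:density}.
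\end{proof}

\begin{remark}
For $\ell=2$ and $p=3$ the corollary allows any $\ep>2/3$. The Tauberian method is sharper here: it gives $\ep=2/3$, or $\ep=1/3$ when $f$ has cyclic Galois group \cite[Theorem 1.4]{MR10}.
\end{remark}

\begin{remark}
The primality of $p$ served only to produce a $p$-cycle in Proposition \ref{prop:density}. The same proofs apply to $f$ of any degree $d\ge2$ prime to $\ell$, with $d$ in place of $p$, provided that the Galois group of $f$ over $K$ contains a $d$-cycle.
\end{remark}

\begin{thebibliography}{ABHS25}

\bibitem[ABHS25]{ABHS}
L.~Alp\"oge, M.~Bhargava, W.~Ho and A.~Shnidman, \emph{Rank stability in quadratic extensions and Hilbert's tenth problem for the ring of integers of a number field}, arXiv:2501.18774.

\bibitem[BPT23]{BPT}
D.~Barrera Salazar, A.~Pacetti and G.~Tornar\'ia, \emph{On the $2$-Selmer group of Jacobians of hyperelliptic curves}, arXiv:2308.08663.

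\bibitem[Cha06]{Cha06}
S.~Chang, \emph{On the arithmetic of twists of superelliptic curves}, Acta Arith. \textbf{124} (2006), 371--389; arXiv:math/0509401.

\bibitem[MR10]{MR10}
B.~Mazur and K.~Rubin, \emph{Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. \textbf{181} (2010), 541--575.

\bibitem[MR18]{MR18}
B.~Mazur and K.~Rubin, \emph{Diophantine stability}, with an appendix by M.~Larsen, Amer. J. Math. \textbf{140} (2018), 571--616.

\bibitem[Mil06]{Mil06}
J.~S.~Milne, \emph{Arithmetic Duality Theorems}, second edition, BookSurge, 2006.

\bibitem[Sch98]{Sch98}
E.~F.~Schaefer, \emph{Computing a Selmer group of a Jacobian using functions on the curve}, Math. Ann. \textbf{310} (1998), 447--471.

\bibitem[Ser76]{Ser76}
J.-P.~Serre, \emph{Divisibilit\'e de certaines fonctions arithm\'etiques}, Enseign. Math. \textbf{22} (1976), 227--260.

\bibitem[Ser81]{Ser81}
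J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

\bibitem[Sil93]{Sil93}
J.~H.~Silverman, \emph{A uniform bound for rational points on twists of a given curve}, J. London Math. Soc. (2) \textbf{47} (1993), 385--394.

\bibitem[Sto98]{Sto98}
M.~Stoll, \emph{On the arithmetic of the curves $y^2=x^\ell+A$ and their Jacobians}, J. reine angew. Math. \textbf{501} (1998), 171--189.

\bibitem[Yu16]{Yu16}
M.~Yu, \emph{Selmer ranks of twists of hyperelliptic curves and superelliptic curves}, J. Number Theory \textbf{160} (2016), 148--185.

\end{thebibliography}

\end{document}
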